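\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{A short proof of the strong convergence rates for
nonlinearities-stopped exponential Euler approximations
of stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jentzen and Pu\v{s}nik obtained strong convergence rates for an explicit
discretization in time, space, and noise of semilinear stochastic evolution
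equations whose coefficients are globally monotone but not globally Lipschitz
continuous. We give a short, self-contained proof of their main theorem in its
full generality. All three discretization errors are handled by one linear
estimate, and monotonicity is used once, in finite dimensions. The proof needs
no moment bounds for the exact solution and no nonlinear auxiliary equations.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This article concerns explicit approximations of stochastic evolution equations
(SEEs) with superlinearly growing coefficients. Already in finite dimensions,
such growth can make the Euler scheme diverge in the strong sense, and
convergence is restored by taming the coefficients; see Hutzenthaler et
al.~\cite{HJK11,HJK12}. For SEEs in infinite dimensions, Gy\"ongy et
al.~\cite{GSS} proved convergence of tamed schemes without a rate. Jentzen \&
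Pu\v{s}nik~\cite{JP} then obtained rates for a fully discrete method, the
nonlinearities-stopped exponential Euler scheme. Later work includes Becker \&
Jentzen~\cite{BJ} on additive space-time white noise, Liu \& Qiao~\cite{LQ} and
Liu \& Shen~\cite{LS} on drift-implicit and tamed schemes for second order
parabolic equations, and Klioba~\cite{K} on time discretizations of hyperbolic
equations. These articles work with other schemes or other hypotheses, and we
know of no proof of the main result of \cite{JP} in its full generality besides
the original one. Our purpose is to give a much simpler proof.

The result is formulated in the following framework. Let $H$ and $U$ be separable
real Hilbert spaces, let $\HH$ be an orthonormal basis of $H$, and let $A$ be the
self-adjoint operator with $Ab=\lambda_b b$ for $b\in\HH$, where
$\sup_{b\in\HH}\lambda_b<0$. Let $H_r$, $r\in\R$, be the associated interpolation
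spaces, with norms $|x|_r=\|(-A)^rx\|_H$. For operators $g$ on $U$ write
$|g|_r=\|g\|_{\HS(U,H_r)}$, and in both cases put $|\cdot|=|\cdot|_0$. For
$I\subseteq\HH$ let $P_I$ be the orthogonal projection onto the closed span of
$I$. Fix $T,\varepsilon,\kappa\in(0,\infty)$, $a,c,C\in[1,\infty)$,
$p\in[2,\infty)$, $\theta\in(0,\frac14]$, and
$\alpha,\beta,\gamma,\delta,\eta,\nu\in[0,\infty)$ with
\[
  \delta\le\gamma\le\eta<\tfrac12,\qquad
  \gamma+\alpha<1,\qquad \gamma+\beta<\tfrac12,\qquad \delta+\nu<\tfrac12,
\]
and put $m=2p\max\{\kappa,1/\theta\}$ and $Q=a(c+1)m$. Let
$F\colon H_\gamma\to H$ and $B\colon H_\gamma\to\HS(U,H)$ satisfy, for all
$x,y\in H_\gamma$ and $v,w\in H_1$,
\begin{gather}
  \max\{|F(x)-F(y)|,\,|B(x)-B(y)|\}
  \le C\,|x-y|_\delta\,(1+|x|_\gamma^c+|y|_\gamma^c),
  \label{eq:lip}\\
  \max\{|F(x)|_{-\alpha},\,|B(x)|_{-\beta}\}\le C\,(1+|x|^a),
  \label{eq:growth}\\
  \langle v,F(v)\rangle+\tfrac{Q-1}{2}\,|B(v)|^2\le C\,(1+|v|^2),
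  \label{eq:coercive}\\
  \langle v-w,A(v-w)+F(v)-F(w)\rangle
  +\tfrac{(p-1)(1+\varepsilon)}{2}\,|B(v)-B(w)|^2\le C\,|v-w|^2 .
  \label{eq:monotone}
\end{gather}
Let $W$ be a cylindrical $\Id_U$-Wiener process with respect to a normal
filtration $(\mathcal F_t)_{t\in[0,T]}$ on a probability space
$(\Omega,\mathcal F,\P)$, and let $\xi\colon\Omega\to H_\eta$ be
$\mathcal F_0$-measurable with $\E|\xi|_\eta^Q<\infty$. Let $X$ be an adapted
process with continuous sample paths in $H_\gamma$ which satisfies, for each
$t\in[0,T]$ almost surely,
\begin{equation}
\label{eq:X}
  X_t=e^{tA}\xi+\int_0^te^{(t-s)A}F(X_s)\,ds+\int_0^te^{(t-s)A}B(X_s)\,dW_s .
\end{equation}
Given $N\in\N$, a finite set $I\subseteq\HH$, and $R\in L(U)$, put $h=T/N$ and
let $\fl{s}$ be the largest integer multiple of $h$ not exceeding $s$. The
approximation $Y=Y^{N,I,R}$ is an adapted $P_I(H)$-valued process which
satisfies, for each $t\in[0,T]$ almost surely,
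\begin{equation}
\label{eq:Y}
  Y_t=e^{tA}P_I\xi
  +\int_0^te^{(t-\fl{s})A}\chi_sP_IF(Y_{\fl{s}})\,ds
  +\int_0^te^{(t-\fl{s})A}\chi_sP_IB(Y_{\fl{s}})R\,dW_s ,
\end{equation}
where $\chi_s$ is the indicator function of the event
$\{|P_IF(Y_{\fl{s}})|+|P_IB(Y_{\fl{s}})|\le h^{-\theta}\}$.

\begin{theorem}[Jentzen \& Pu\v{s}nik]
\label{thm:main}
In the framework above there is $K\in(0,\infty)$ such that, for all $N\in\N$, all
finite $I\subseteq\HH$, and all $R\in L(U)$ with $\|R\|_{L(U)}\le1$,
\begin{multline}
\label{eq:main}
  \sup_{t\in[0,T]}\|X_t-Y^{N,I,R}_t\|_{L^p(\P;H)}\\
  \le K\bigg[N^{\delta-\eta}
  +\|P_{\HH\setminus I}\|_{L(H,H_{\delta-\eta})}
  +\sup_{v\in H_\eta}\frac{|B(v)(\Id_U-R)|_{-\nu}}{(1+|v|_\eta)^\kappa}\bigg].
\end{multline}
\end{theorem}

This is Theorem~7.6 in \cite{JP}, without the inessential restrictions $\nu>0$
and $\kappa>2/p$ made there. (We refer throughout to the arXiv version of
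\cite{JP}.) The original proof passes from $X$ to $Y$ through the solutions of
three further nonlinear equations: a fine Galerkin equation, a coarse Galerkin
equation, and a coarse Galerkin equation with truncated noise. The errors in
space, noise, and time each require an application of the perturbation theory of
Hutzenthaler \& Jentzen~\cite{HJ}. Two more sections, based on temporal H\"older
regularity and on localization to globally Lipschitz equations, show that the
fine Galerkin solutions converge to $X$ and transfer their moment bounds to $X$.

We insert only one process $Z$ between $X$ and $Y$, and it is given by an
explicit formula. It is the right-hand side of \eqref{eq:X} with $Y_{\fl{s}}$ in
place of $X_s$, projected onto an arbitrarily large finite set of modes
$J\supseteq I$. In particular, neither $P_I$ nor $R$ is applied to its
coefficients. As a result, the errors due to time stepping, stopping, $P_I$, and
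$R$ all lie in $Z-Y$, where a linear smoothing estimate controls them together.
One use of \eqref{eq:monotone} then compares $Z$ with $P_JX$. The process $P_JX$
fails to solve a closed equation, but its defect tends to zero along every path
as $J$ increases. Since no constant depends on $J$, we need neither a rate nor a
moment bound for this defect. We stop when it reaches the size of the desired
error bound and conclude with Fatou's lemma.

This arrangement is our contribution, and its ingredients have the following
origins. The process $Z$ is a variant of the semilinear integrated counterparts
of Jentzen \& Kurniawan~\cite{JK}. They are used for the temporal error in
\cite[Section~4]{JP} and, together with an It\^o inequality for mild solutions,
in \cite{K}. A single auxiliary process for time and space appears in \cite{LQ},
where it is estimated through the regularity of the exact solution. The
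computation in Lemma~\ref{lem:stability} is the globally monotone case of the one
behind \cite[Theorem~1.2]{HJ}, and the Galerkin estimates in \cite{HJ} also
compare with a projection of the exact solution. Section~\ref{sec:moments}
follows the ideas of \cite[Sections~2 and~3]{JP}. No result of these articles is
invoked below. From stochastic analysis we need only It\^o's formula in finite
dimensions and inequality \eqref{eq:bdg}.

Section~\ref{sec:tools} records two elementary estimates.
Section~\ref{sec:moments} bounds the moments of $Y$ and $Z$,
Section~\ref{sec:consistency} estimates $Z-Y$, and Section~\ref{sec:rates}
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:example}, which
is not part of the proof, gives an example concerning the range of $\nu$.

\subsection{Notation}

For a random vector or operator $\zeta$ and a process $V$ we write
\[
  \|\zeta\|_{q,r}=(\E|\zeta|_r^q)^{1/q},\qquad
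  [V]_{q,r}=\sup\nolimits_{t\in[0,T]}\|V_t\|_{q,r}.
\]
We omit $r$ if $r=0$ or if the values are real. The symbol $\lesssim$ denotes an
inequality up to a deterministic constant that does not depend on $N$, $I$, $R$,
the set $J$ below, or time variables. Since $A$ is diagonal and
$\sup_b\lambda_b<0$, we have $|x|_r\lesssim|x|_{r'}$ for $r\le r'$, the
operators $e^{tA}$ and $P_I$ are commuting contractions on each $H_r$, and
\begin{equation}
\label{eq:semigroup}
  |e^{tA}x|_{r+\sigma}\le t^{-\sigma}|x|_r,\qquad
  |(\Id_H-e^{tA})x|_{r-\sigma}\le t^{\sigma}|x|_r
  \qquad(t>0,\ 0\le\sigma\le1).
\end{equation}
The same bounds hold for Hilbert--Schmidt operators in place of $x$. All
integrands below are progressively measurable with bounded paths. For such an
$\HS(U,H)$-valued $\psi$ and $q\ge2$, Lemma~7.7 in Da Prato \&
Zabczyk~\cite{DZ} gives the Burkholder--Davis--Gundy type inequality
\begin{equation}
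\label{eq:bdg}
  \Big\|\int_0^t\psi_s\,dW_s\Big\|_q
  \le q\,\Big(\int_0^t\|\psi_s\|_q^2\,ds\Big)^{1/2}.
\end{equation}

\subsection{Setting}
\label{sec:setting}

Fix $N$, $I$, $R$ as in Theorem~\ref{thm:main} and let $\Err>0$ be the expression
in square brackets in \eqref{eq:main}. We may suppose that $\Err<\infty$. Note
that $h^\sigma\lesssim\Err$ for each $\sigma\ge\eta-\delta$. Let $J$ be a finite
set with $I\subseteq J\subseteq\HH$ and put
\[
  \M(\zeta,\phi,\psi)_t=e^{tA}P_J\zeta+\int_0^te^{(t-s)A}P_J\phi_s\,ds
  +\int_0^te^{(t-s)A}P_J\psi_s\,dW_s .
\]
The process $M=\M(\zeta,\phi,\psi)$ takes values in the finite dimensional space
$P_J(H)\subseteq H_1$. We choose its continuous version, which satisfies
$dM=(AM+P_J\phi)\,dt+P_J\psi\,dW$. Abbreviate
\[
  \bar Y_s=Y_{\fl{s}},\qquad
  G_s=|F(\bar Y_s)|+|B(\bar Y_s)|,\qquad
  S_s=\chi_s\,e^{(s-\fl{s})A}P_I .
\]
The three processes to be compared are
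\begin{equation}
\label{eq:three}
\begin{aligned}
  P_JX&=\M\big(\xi,\,F(X),\,B(X)\big),\\
  Z&:=\M\big(\xi,\,F(\bar Y),\,B(\bar Y)\big),\\
  Y&=\M\big(P_I\xi,\,SF(\bar Y),\,SB(\bar Y)R\big).
\end{aligned}
\end{equation}

\section{Two estimates for finite dimensional It\^o processes}
\label{sec:tools}

This section contains the two standard tools of the proof, a smoothing estimate
for $\M$ (Lemma~\ref{lem:smoothing}) and an energy estimate
(Lemma~\ref{lem:energy}).

\begin{lemma}
\label{lem:smoothing}
In the setting of Section~\ref{sec:setting}, let $q\ge2$ and let
$r,\sigma,\sigma'\ge0$ satisfy $r+\sigma<1$ and $r+\sigma'<\frac12$. Then
\[
  [\M(\zeta,\phi,\psi)]_{q,r}
  \lesssim\|\zeta\|_{q,r}+[\phi]_{q,-\sigma}+[\psi]_{q,-\sigma'} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:smoothing}]
By \eqref{eq:semigroup} and \eqref{eq:bdg}, the left-hand side is at most
\[
  \|\zeta\|_{q,r}+[\phi]_{q,-\sigma}\int_0^Ts^{-(r+\sigma)}\,ds
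  +q\,[\psi]_{q,-\sigma'}\Big(\int_0^Ts^{-2(r+\sigma')}\,ds\Big)^{1/2}.
  \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:energy}
In the setting of Section~\ref{sec:setting}, let $q\ge2$ and $L\ge0$, let $V$ be
a $P_J(H)$-valued It\^o process on $[u,t]\subseteq[0,T]$ with
$dV=\phi\,ds+\psi\,dW$, and let $\rho\ge0$ be a measurable process such that
$\langle V_s,\phi_s\rangle+\frac{q-1}{2}|\psi_s|^2\le L|V_s|^2+\rho_s$ for
$s\in[u,t)$. Then
\[
  \E|V_t|^q\le e^{q(L+1)(t-u)}\Big(\E|V_u|^q+2\int_u^t\E\rho_s^{q/2}\,ds\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
By It\^o's formula and Young's inequality, the drift of $|V|^q$ is at most
\[
  q|V|^{q-2}\big(\langle V,\phi\rangle+\tfrac{q-1}{2}|\psi|^2\big)
  \le qL|V|^q+q|V|^{q-2}\rho\le q(L+1)|V|^q+2\rho^{q/2}.
\]
Hence the drift of the nonnegative process $e^{-q(L+1)(s-u)}|V_s|^q$ is at most
$2\rho_s^{q/2}$. Localize its local martingale part, take expectations, and apply
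Fatou's lemma.
\end{proof}

\section{Strong a priori moment bounds}
\label{sec:moments}

Here we bound the moments of the scheme in $H$ by means of the coercivity
condition (Lemma~\ref{lem:moments}) and then pass to stronger norms
(Lemma~\ref{lem:bootstrap}).

\subsection{Moment bounds in the state space}

Put $f_s=\chi_sP_IF(\bar Y_s)$ and $g_s=\chi_sP_IB(\bar Y_s)R$, so that
$|f_s|+|g_s|\le\min\{h^{-\theta},G_s\}$. For a grid point $u<T$ and
$t\in[u,u+h]$, equation \eqref{eq:Y} gives
\begin{equation}
\label{eq:step}
  Y_t=e^{(t-u)A}(Y_u+D_{u,t}),\qquad\text{where}\quad
  D_{u,t}=(t-u)f_u+\int_u^tg_u\,dW_s ,
\end{equation}
and \eqref{eq:bdg} gives, for each $q\ge2$,
\begin{equation}
\label{eq:increment}
  \|D_{u,t}\|_q\lesssim(t-u)^{1/2}\min\{h^{-\theta},[G]_q\}.
\end{equation}

\begin{lemma}
\label{lem:moments}
In the setting of Section~\ref{sec:setting} we have $[Y]_Q\lesssim1$.
\end{lemma}

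\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Fix a grid point $u<T$ and let $V_s=Y_u+D_{u,s}$ for $s\in[u,u+h]$. Since
$Y_u\in P_I(H)\subseteq H_1$ and $\|R\|_{L(U)}\le1$, condition
\eqref{eq:coercive} yields
\[
  \langle V_s,f_u\rangle+\tfrac{Q-1}{2}|g_u|^2
  \le C(1+|Y_u|^2)+h^{-\theta}|D_{u,s}|=:\rho_s .
\]
By \eqref{eq:increment} and $\theta\le\frac14$ we have
$\|h^{-\theta}D_{u,s}\|_Q\lesssim h^{1/2-2\theta}\lesssim1$. Thus
$2\,\E\rho_s^{Q/2}\le K_0(1+\E|Y_u|^Q)$ for a constant $K_0\lesssim1$. As
$|Y_t|\le|V_t|$ by \eqref{eq:step}, Lemma~\ref{lem:energy} with $L=0$ shows that
\[
  1+\E|Y_t|^Q\le e^{Qh}(1+K_0h)\,(1+\E|Y_u|^Q)\qquad(u\le t\le u+h).
\]
At most $N$ iterations give $1+[Y]_Q^Q\le e^{(Q+K_0)T}(1+\E|\xi|^Q)$.
\end{proof}

\subsection{Moment bounds in stronger norms}

\begin{lemma}
\label{lem:bootstrap}
In the setting of Section~\ref{sec:setting} we have
\[
  [Y]_{(c+1)m,\gamma}+[Z]_{(c+1)m,\gamma}+[G]_m+[Y]_{m,\eta}\lesssim1 .
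\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bootstrap}]
Apply Lemma~\ref{lem:smoothing} with $(r,\sigma,\sigma')=(\gamma,\alpha,\beta)$
to \eqref{eq:three}. Since $S_s$ and $R$ are contractions and $Q=a(c+1)m$,
condition \eqref{eq:growth} and Lemma~\ref{lem:moments} give
\[
  [Y]_{(c+1)m,\gamma}+[Z]_{(c+1)m,\gamma}
  \lesssim\|\xi\|_{Q,\eta}+1+[Y]_Q^a\lesssim1 .
\]
Next, \eqref{eq:lip} with $y=0$ gives $G_s\lesssim1+|\bar Y_s|_\gamma^{c+1}$, so
$[G]_m\lesssim1$. Finally, Lemma~\ref{lem:smoothing} with
$(r,\sigma,\sigma')=(\eta,0,0)$ gives
$[Y]_{m,\eta}\lesssim\|\xi\|_{Q,\eta}+[G]_m\lesssim1$.
\end{proof}

\section{A joint estimate for the errors in time, space, and noise}
\label{sec:consistency}

All three terms of $\Err$ arise in the next lemma. Its proof uses the moment
bounds above and the linearity of $\M$.

\begin{lemma}
\label{lem:consistency}
In the setting of Section~\ref{sec:setting} we have
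$[Z-Y]_{2p,\delta}+[Y-\bar Y]_{2p,\delta}\lesssim\Err$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:consistency}]
By \eqref{eq:three},
\begin{equation}
\label{eq:split}
\begin{split}
  Z-Y&=\M\big(P_{\HH\setminus I}\,\xi,\ (\Id_H-S)F(\bar Y),\
  (\Id_H-S)B(\bar Y)\big)\\
  &\quad+\M\big(0,\ 0,\ SB(\bar Y)(\Id_U-R)\big).
\end{split}
\end{equation}
If $\chi_s=1$, then $\Id_H-S_s=P_{\HH\setminus I}+(\Id_H-e^{(s-\fl{s})A})P_I$,
whose norm in $L(H,H_{\delta-\eta})$ is $\lesssim\Err$ by \eqref{eq:semigroup}.
If $\chi_s=0$, then $S_s=0$ and $G_s>h^{-\theta}$, so that
$G_s\le h^{1-\theta}G_s^{1/\theta}\lesssim\Err\,G_s^{1/\theta}$. In both cases
\[
  |(\Id_H-S_s)F(\bar Y_s)|_{\delta-\eta}+|(\Id_H-S_s)B(\bar Y_s)|_{\delta-\eta}
  \lesssim\Err\,(1+G_s^{1/\theta}).
\]
Moreover, the definition of $\Err$ gives
\[
  |P_{\HH\setminus I}\,\xi|_\delta\le\Err\,|\xi|_\eta,\qquad
  |S_sB(\bar Y_s)(\Id_U-R)|_{-\nu}\le\Err\,(1+|\bar Y_s|_\eta)^\kappa .
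\]
Since $2p/\theta\le m$ and $2p\kappa\le m$, Lemma~\ref{lem:bootstrap} and the
assumption on $\xi$ show that these three right-hand sides have $L^{2p}$-norms
$\lesssim\Err$. Apply Lemma~\ref{lem:smoothing} to \eqref{eq:split} with
$r=\delta$ and $\sigma=\eta-\delta$, taking $\sigma'=\eta-\delta$ for the first
term and $\sigma'=\nu$ for the second. This is allowed because $\eta<\frac12$ and
$\delta+\nu<\frac12$, and it yields $[Z-Y]_{2p,\delta}\lesssim\Err$.

The difference $Y_t-\bar Y_t$ vanishes at grid points. For other $t$ put
$u=\fl{t}$. Then $Y_t-\bar Y_t=(e^{(t-u)A}-\Id_H)Y_u+e^{(t-u)A}D_{u,t}$ by
\eqref{eq:step}. Hence \eqref{eq:semigroup}, \eqref{eq:increment}, and
Lemma~\ref{lem:bootstrap} give
\[
  \|Y_t-\bar Y_t\|_{2p,\delta}
  \lesssim(t-u)^{\eta-\delta}\,[Y]_{2p,\eta}+(t-u)^{1/2-\delta}\,[G]_{2p}
  \lesssim\Err .
  \qedhere
\]
\end{proof}

\section{Strong convergence rates for the fully discrete scheme}
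\label{sec:rates}

The exact solution enters the estimates only now. We compare $P_JX$ with $Z$ up
to a stopping time (Lemma~\ref{lem:stability}) and obtain Theorem~\ref{thm:main}
by letting $J$ increase to $\HH$.

\subsection{Comparison with the projected solution}

For $x,y\in H_\gamma$ let $\Delta(x,y)=|F(x)-F(y)|+|B(x)-B(y)|$. The process
$\Delta(X,P_JX)$ is adapted and continuous, so
\[
  \tau_J=\inf\big(\{t\in[0,T]\colon\Delta(X_t,P_JX_t)\ge\Err\}\cup\{T\}\big)
\]
is a stopping time.

\begin{lemma}
\label{lem:stability}
In the setting of Section~\ref{sec:setting} we have
$\|P_JX_{t\wedge\tau_J}-Z_{t\wedge\tau_J}\|_p\lesssim\Err$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
By \eqref{eq:three}, the process $V=P_JX-Z$ satisfies $V_0=0$ and
$dV=\phi\,ds+\psi\,dW$ with
\[
  \phi=AV+P_J\big(F(X)-F(\bar Y)\big),\qquad \psi=P_J\big(B(X)-B(\bar Y)\big).
\]
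Put $\Lambda=\Delta(X,P_JX)+\Delta(Z,\bar Y)$. Since $P_JV=V$, the triangle
inequality and Young's inequality give
\begin{align*}
  \langle V,\phi\rangle&\le\langle V,AV+F(P_JX)-F(Z)\rangle+|V|\,\Lambda,\\
  |\psi|^2&\le(1+\varepsilon)\,|B(P_JX)-B(Z)|^2+(1+1/\varepsilon)\,\Lambda^2 .
\end{align*}
Both $P_JX$ and $Z$ take values in $H_1$. Therefore \eqref{eq:monotone} and
$|V|\Lambda\le|V|^2+\frac14\Lambda^2$ show that
\[
  \langle V,\phi\rangle+\tfrac{p-1}{2}|\psi|^2
  \le(C+1)\,|V|^2+p\,(1+1/\varepsilon)\,\Lambda^2 .
\]
For $s<\tau_J$ we have $\Lambda_s\le\Err+\Delta(Z_s,\bar Y_s)$. The stopped
process $V_{\cdot\wedge\tau_J}$ has the coefficients $\one_{\{s<\tau_J\}}\phi_s$
and $\one_{\{s<\tau_J\}}\psi_s$, so Lemma~\ref{lem:energy} applies to it with
$q=p$, $L=C+1$, and $\rho=p(1+1/\varepsilon)(\Err+\Delta(Z,\bar Y))^2$. It gives
\[
  \|V_{t\wedge\tau_J}\|_p\lesssim\Err+[\Delta(Z,\bar Y)]_p .
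\]
Finally, \eqref{eq:lip}, H\"older's inequality, Lemma~\ref{lem:consistency}, and
Lemma~\ref{lem:bootstrap} (note that $2pc\le(c+1)m$) yield
\[
  [\Delta(Z,\bar Y)]_p
  \lesssim[Z-\bar Y]_{2p,\delta}\,
  \big(1+[Z]_{2pc,\gamma}^c+[Y]_{2pc,\gamma}^c\big)\lesssim\Err .
  \qedhere
\]
\end{proof}

\subsection{Removal of the projection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:consistency} and~\ref{lem:stability} provide a constant $K$,
independent of $N$, $I$, $R$, $J$, and $t$, such that
\begin{equation}
\label{eq:last}
  \big\|\one_{\{\tau_J=T\}}\,(P_JX_t-Y_t)\big\|_p\le K\Err .
\end{equation}
Choose finite sets $I\subseteq J_1\subseteq J_2\subseteq\dots$ with union $\HH$,
and fix $\omega\in\Omega$. The continuous functions
$s\mapsto|X_s(\omega)-P_{J_n}X_s(\omega)|_\gamma$ decrease to zero as
$n\to\infty$, uniformly on $[0,T]$ by Dini's theorem. The path $X(\omega)$ is
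bounded in $H_\gamma$, so \eqref{eq:lip} shows that
$\sup_{s}\Delta(X_s(\omega),P_{J_n}X_s(\omega))\to0$. Since $\Err>0$, it follows
that $\tau_{J_n}(\omega)=T$ for all large $n$. Thus
$\one_{\{\tau_{J_n}=T\}}(P_{J_n}X_t-Y_t)\to X_t-Y_t$ pointwise on $\Omega$, and
Fatou's lemma turns \eqref{eq:last} into $\|X_t-Y_t\|_p\le K\Err$. This is
\eqref{eq:main}.
\end{proof}

\section{An example concerning the range of the noise exponent}
\label{sec:example}

The introduction of \cite{JP} illustrates the main theorem by a special case,
\cite[Theorem~1.1]{JP}, in which $\xi$ is deterministic, $R$ is a projection, and
$\nu=\eta$. For $\eta<\frac12-\delta$, and hence always if $\delta=0$, this case
follows from Theorem~\ref{thm:main}. (If $\eta<\gamma$, keep this value of $\nu$
and use $\gamma$ as the regularity exponent.) The arXiv version states the
special case for all $\eta<\frac12$, dropping the hypothesis
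$\nu<\frac12-\delta$ of the main theorem. We show that \eqref{eq:main} can fail
for $\nu>\frac12-\delta$, so that a restriction is needed there too. We make no
claim about $\nu=\frac12-\delta$.

Let $0<\delta=\gamma<\eta<\frac12$ and $\nu>\frac12-\delta$, for instance
$\delta=\frac14$ and $\eta=\nu=\frac38$. Take $\alpha=\beta=0$, $a=c=C=1$,
$\xi=0$, $U=H$, $\HH=\{e_0,e_1,\dots\}$, $\mu_k=2^{k^2}$, and
\[
  Ae_k=-\mu_ke_k,\qquad B(x)e_k=\frac{2^{-k}}{Q}\,e_k,\qquad
  F(x)=\sum_{k\ge1}2^{-k}\min\{1,\mu_k^\delta|\langle e_k,x\rangle|\}\,e_0 .
\]
Conditions \eqref{eq:lip}--\eqref{eq:monotone} hold because $B$ is constant with
$|B|\le2/Q$, $Q\ge32$, $|F|\le1$, $|F(x)-F(y)|\le|x-y|_\delta$, and
$|v|_\delta^2\le-\langle v,Av\rangle$. The coordinates
$O^k=\langle e_k,X\rangle$, $k\ge1$, of the solution are Ornstein--Uhlenbeck
processes, and the remaining coordinate is then given explicitly by \eqref{eq:X}.
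The paths are continuous in $H_\delta$ since $B$ is Hilbert--Schmidt and
$\delta<\frac12$; see \cite[Chapter~5]{DZ}.

For $n\ge1$ let $R_n=P_{\{e_0,\dots,e_{n-1}\}}$ and let $X^n$ be the solution
with $BR_n$ in place of $B$. For large $N$ we have $\chi\equiv1$, so
Theorem~\ref{thm:main} for the coefficients $F$ and $BR_n$ shows that
$Y^{N,I,R_n}_T\to X^n_T$ in $L^p(\P;H)$ as $N\to\infty$ and $I\uparrow\HH$.
Estimate \eqref{eq:main} with the present $\nu$ would therefore imply
$\|X_T-X^n_T\|_p\le K\mu_n^{-\nu}$ for all $n$. On the other hand, $O^n_s$ is a
centered Gaussian variable with variance
$Q^{-2}4^{-n}(1-e^{-2\mu_ns})/(2\mu_n)$, and hence
\[
  \E\langle e_0,X_T-X^n_T\rangle
  \ge2^{-n}\int_{T/2}^Te^{s-T}\,\E\min\{1,\mu_n^\delta|O^n_s|\}\,ds
  \gtrsim4^{-n}\mu_n^{\delta-1/2}
\]
uniformly in $n$. The two bounds are incompatible, since
$4^{-n}\mu_n^{\nu+\delta-1/2}\to\infty$.

\begin{thebibliography}{99}

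\bibitem{BJ}
\textsc{Becker, S., and Jentzen, A.}
Strong convergence rates for nonlinearity-truncated Euler-type approximations of
stochastic Ginzburg--Landau equations.
\emph{Stochastic Process. Appl. 129} (2019). arXiv:1601.05756.

\bibitem{DZ}
\textsc{Da Prato, G., and Zabczyk, J.}
\emph{Stochastic Equations in Infinite Dimensions}.
Cambridge University Press, Cambridge, 1992.

\bibitem{GSS}
\textsc{Gy\"ongy, I., Sabanis, S., and \v{S}i\v{s}ka, D.}
Convergence of tamed Euler schemes for a class of stochastic evolution equations.
\emph{Stoch. Partial Differ. Equ. Anal. Comput. 4} (2016).

\bibitem{HJ}
\textsc{Hutzenthaler, M., and Jentzen, A.}
On a perturbation theory and on strong convergence rates for stochastic ordinary
and partial differential equations with non-globally monotone coefficients.
\emph{Ann. Probab. 48} (2020). arXiv:1401.0295.

\bibitem{HJK11}
\textsc{Hutzenthaler, M., Jentzen, A., and Kloeden, P.~E.}
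Strong and weak divergence in finite time of Euler's method for stochastic
differential equations with non-globally Lipschitz continuous coefficients.
\emph{Proc. R. Soc. A 467} (2011), 1563--1576.

\bibitem{HJK12}
\textsc{Hutzenthaler, M., Jentzen, A., and Kloeden, P.~E.}
Strong convergence of an explicit numerical method for SDEs with nonglobally
Lipschitz continuous coefficients.
\emph{Ann. Appl. Probab. 22} (2012), 1611--1641.

\bibitem{JK}
\textsc{Jentzen, A., and Kurniawan, R.}
Weak convergence rates for Euler-type approximations of semilinear stochastic
evolution equations with nonlinear diffusion coefficients.
arXiv:1501.03539 (2015).

\bibitem{JP}
\textsc{Jentzen, A., and Pu\v{s}nik, P.}
Strong convergence rates for an explicit numerical approximation method for
stochastic evolution equations with non-globally Lipschitz continuous
nonlinearities.
arXiv:1504.03523 (2015). Journal version: \emph{IMA J. Numer. Anal. 40} (2020).

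\bibitem{K}
\textsc{Klioba, K.}
Strong convergence rates of tamed exponential Euler schemes for superlinear
hyperbolic SPDEs.
arXiv:2609.08872 (2026).

\bibitem{LQ}
\textsc{Liu, Z., and Qiao, Z.}
Strong approximation of monotone stochastic partial differential equations driven
by multiplicative noise.
\emph{Stoch. Partial Differ. Equ. Anal. Comput. 9} (2021). arXiv:1811.05392.

\bibitem{LS}
\textsc{Liu, Z., and Shen, J.}
Numerical ergodicity and optimal strong error estimates for a class of novel
tamed schemes to superlinear SPDEs.
arXiv:2502.19117 (2025).

\end{thebibliography}

\end{document}
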